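\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Grid}{\textsc{Grid}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{An Elementary Approximation Scheme for\\ Maximum Weight Independent Set of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maximum Weight Independent Set of Rectangles (MWISR) problem asks for a heaviest collection of pairwise disjoint rectangles among $n$ weighted axis-parallel rectangles. Adamaszek and Wiese proved that it has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{\mathrm{poly}(\log n/\eps)}$. We give a short proof of this theorem from first principles. It uses no separator theorem, cuttings, random sampling or linear programming.

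The main observation is that disjoint rectangles remain almost disjoint when they are rounded outward to a coarse grid that is balanced by weight: each rounded rectangle meets only a small fraction of the weight. One breadth-first search and a parity argument then split the optimal solution along the grid at a small loss. The algorithm guesses the grid and a partition of its cells, and recurses. The same analysis gives the guarantee for the original dynamic program of Adamaszek and Wiese.
\end{abstract}

\section{Introduction}

\textsc{Independent Set} is very hard to approximate in general graphs, but it becomes more tractable when the graph describes the overlaps of shapes in the plane. Axis-parallel rectangles are a central case. They arise in applications such as map labeling, and since they can be long and thin, the usual methods for squares and disks do not apply to them.

Adamaszek and Wiese~\cite{AW} showed that weighted rectangles nevertheless admit a quasi-polynomial time approximation scheme (QPTAS). They proved that every feasible solution can be split into substantially lighter pieces by a cut that has a short description and destroys little weight. An algorithm can then try all short descriptions and recurse. Nearly all of the difficulty lies in showing that the cut exists, and our purpose is to make this step elementary.

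\subsection{Related Work}

The proof in~\cite{AW} stretches the plane, builds a subdivision by a case analysis inside the cells of a grid, and bounds how the rectangles meet its edges and faces. It then applies the weighted planar separator theorem of Arora et al.~\cite{AGKKW} and reroutes the resulting curve. Har-Peled~\cite{HP} gave a cleaner argument that also covers polygons; see the joint version~\cite{AHW}. It rests on two tools: weighted cuttings, obtained by random sampling, and a cycle separator theorem for planar graphs. Pilipczuk, van Leeuwen and Wiese~\cite{PLW} combine sampling with separators in Voronoi diagrams.

Recently, Bonnet and Chang~\cite{BC} obtained a QPTAS for every hereditary graph class whose $m$-edge members have balanced separators of size $O(m^b)$ for some $b<1$. They use a Sherali--Adams type relaxation, the ellipsoid method and the Leighton--Rao flow--cut theorem. Their result gives the theorem for rectangles when combined with a separator theorem for intersection graphs.

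For unit weights, Chuzhoy and Ene~\cite{CE} reduced the running time to $n^{\mathrm{poly}(\log\log n/\eps)}$. In polynomial time, Chalermsook and Walczak~\cite{CW} achieve the ratio $O(\log\log n)$ for general weights. For unit weights, Mitchell~\cite{Mit} achieved a constant ratio, which G\'alvez et al.~\cite{Gal} improved to $2+\eps$. A new algorithm with ratio $2+\eps$ by Gajjala, Raman and Ray~\cite{GRR} uses the QPTAS as a subroutine.

\subsection{Our Contribution and Techniques}

We prove the main theorem of~\cite{AW}, with arbitrary weights and a deterministic algorithm, without invoking any earlier result. Scale the weight of an optimal solution to $1$ and fix an integer $k$. The cut is found in three steps.

First, we draw $O(k^2)$ lines so that the rectangles with a side strictly between two consecutive parallel lines weigh at most $1/k^2$. We round every rectangle outward to these lines. A rectangle that is newly met must have a side in one of the four strips in which the rounding took place, so the newly met weight is at most $4/k^2$. This observation replaces the subdivision of~\cite{AW} and the cuttings of~\cite{HP}.

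Second, we run a breadth-first search through the rounded rectangles and the cells, starting at the boundary of the input square. A parity argument shows that two search paths, joined by one grid edge, split the weight in a balanced way.

Third, we delete two light search levels, $k$ apart, on either side of the median level. The two paths are needed only between these levels, where they pass through $O(k)$ rounded rectangles and cells. The total loss is therefore $O(1/k)$.

Several of these ideas come from earlier work. The recursion on balanced cheap cuts and the use of a grid with light strips are from~\cite{AW}. Grids adapted to an optimal solution are also used to align cuts in~\cite{CE} and to group rectangles in~\cite{GKW}. The plan of making an intersection graph sparse relative to the optimum and then separating it appears in~\cite{CPPT,BC}, and separators for sparse planar intersection graphs are due to Fox and Pach~\cite{FP}. Two light levels together with two search paths form the scheme of Lipton and Tarjan~\cite{LT}, and we choose the levels as Baker~\cite{Baker} does. Lemma~\ref{lem:split} is a version of the fundamental cycle lemma of~\cite{LT}, and its proof is modeled on Gromov's coning argument~\cite{Gromov} (see~\cite{Yeh} for an exposition).

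What we add is the use of outward rounding to obtain sparsity, and the resulting direct proof. The argument is specific to rectangles. We do not optimize the running time, and we do not treat the second result of~\cite{AW}, a PTAS for large rectangles.

\subsection{Problem Definition}

The input is a set $\R$ of $n\ge2$ open rectangles $R=(x_1(R),x_2(R))\times(y_1(R),y_2(R))$ with weights $w(R)>0$, and a number $0<\eps\le1$. A set $I\subseteq\R$ is \emph{independent} if its members are pairwise disjoint. We write $w(I)$ for its total weight and $OPT$ for the largest weight of an independent set.

Replacing the coordinates on each axis by their ranks does not change which rectangles intersect. We therefore assume that all coordinates belong to $\{0,\dots,N\}$, where $N=2n-1$, and we call $[0,N]^2$ the \emph{input square}. Weights are only added and compared, and our running times count these operations at unit cost.

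\section{The Algorithm \Grid}

A \emph{grid} is given by integers $0=\xi_0<\dots<\xi_p=N$ and $0=\eta_0<\dots<\eta_q=N$. Its \emph{size} is $\max\{p,q\}$. Its \emph{columns} are the open intervals $(\xi_{i-1},\xi_i)$, its \emph{rows} are the open intervals $(\eta_{j-1},\eta_j)$, and its \emph{cells} are the closed rectangles $[\xi_{i-1},\xi_i]\times[\eta_{j-1},\eta_j]$.

A rectangle \emph{lies in} a set $X$ of cells if every cell that it meets belongs to $X$. Equivalently, it is contained in the interior of the union of $X$. For $S\subseteq\R$, let $S[X]$ be the set of members of $S$ that lie in $X$.

The algorithm has an integer parameter $k\ge5$. For $S\subseteq\R$ and an integer $t\ge0$, the call $\Grid(S,t)$ works as follows.
\begin{itemize}
\item If $t=0$, return a heaviest rectangle of $S$, or nothing if $S$ is empty.
\item If $t\ge1$, go through all grids of size at most $2k^2$ and all partitions of their cells into classes $X_1,\dots,X_s$. For each choice form $\bigcup_j\Grid(S[X_j],t-1)$, and return the heaviest of these sets.
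\end{itemize}
Rectangles lying in different classes are disjoint, so the output is independent. Since the partition with only one class is among those tried, the output weighs at least as much as any single rectangle of $S$.

\begin{prop}\label{prop:time}
For $h\ge1$, the call $\Grid(\R,h)$ takes time $2^{O(h(k^2\log n+k^4\log k))}$.
\end{prop}
\begin{proof}
There are at most $(2n)^{4k^2}$ grids. Each has at most $c=4k^4$ cells, and hence at most $c^c$ partitions, each with at most $c$ classes. The recursion has depth $h$.
\end{proof}

\section{Quasi-Polynomial Time Approximation Scheme}

We first say which cuts the algorithm needs and show that they suffice. The remaining subsections construct them. The construction is used only in the analysis.

\subsection{Balanced Cheap Cuts}

\begin{defn}
Let $I$ be an independent set. A \emph{balanced $\delta$-cheap cut} of $I$ in a given grid is a family of disjoint subsets $I_1,\dots,I_s\subseteq I$, called \emph{parts}, such that
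\begin{enumerate}
\item[(a)] no cell meets rectangles from two different parts,
\item[(b)] each part is a single rectangle or has weight at most $\frac45w(I)$, and
\item[(c)] the parts have total weight at least $(1-\delta)w(I)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:suffice}
Let $\delta>0$, and suppose that every nonempty independent set has a balanced $\delta$-cheap cut in a grid of size at most $2k^2$. Then for all $S\subseteq\R$, all independent $I\subseteq S$ and all $t\ge0$,
\[
w(\Grid(S,t))\ \ge\ \bigl(1-t\delta-|I|\,(4/5)^t\bigr)\,w(I).
\]
\end{lem}
\begin{proof}
We use induction on $t$. If $t=0$ or $I=\emptyset$, the right-hand side is at most $0$. Otherwise, take a cut of $I$ and let $I_1,\dots,I_s$ be its nonempty parts. Let $X_j$ be the set of cells that meet a rectangle of $I_j$. By (a) these sets are disjoint, so they are classes of a partition that the algorithm tries. We have $I_j\subseteq S[X_j]$, and
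\[
w(\Grid(S[X_j],t-1))\ \ge\ w(I_j)-(t-1)\delta\,w(I_j)-|I_j|\,(4/5)^t\,w(I).
\]
Indeed, if $I_j$ is a single rectangle, then the left-hand side is at least $w(I_j)$. If it is not, the inequality follows from the induction hypothesis and (b). Now sum over $j$, using $(1-\delta)w(I)\le\sum_jw(I_j)\le w(I)$ and $\sum_j|I_j|\le|I|$.
\end{proof}

From now on we fix a nonempty independent set $I$, scale the weights so that $w(I)=1$, and put $\beta=1/k^2$.

\subsection{Rounding the Rectangles}

\begin{lem}\label{lem:grid}
There is a grid of size at most $2k^2$ such that, for every column, the rectangles $R\in I$ with $x_1(R)$ or $x_2(R)$ in that column have total weight at most $\beta$. The same holds for the rows and the $y$-coordinates.
\end{lem}
\begin{proof}
For each $R\in I$, place mass $w(R)$ at $x_1(R)$ and at $x_2(R)$. The total mass is $2$. Start with $\xi_0=0$. While $\xi_i<N$, let $\xi_{i+1}$ be the smallest integer for which $(\xi_i,\xi_{i+1}]$ has mass more than $\beta$, or $N$ if there is no such integer. Every column then has mass at most $\beta$. All of the $p$ intervals $(\xi_i,\xi_{i+1}]$, except possibly the last, have mass more than $\beta$. Hence $p-1<2/\beta$, that is, $p\le2k^2$. The rows are chosen in the same way.
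\end{proof}

Fix this grid, and let $\Q$ be its set of cells. Call $R\in I$ \emph{heavy} if $w(R)>\beta$ and \emph{light} otherwise, and let $L$ be the set of light rectangles. By Lemma~\ref{lem:grid}, all four sides of a heavy rectangle are on grid lines. Consequently, a cell that meets a heavy rectangle meets no other rectangle of $I$.

For $R\in L$, let $R^+$ be the union of the cells that meet $R$. This is the closed rectangle obtained by moving each side of $R$ outward to the nearest grid line. A \emph{box} is a cell or a set $R^+$ with $R\in L$.

\begin{lem}\label{lem:box}
The light rectangles that meet any one box have total weight at most $5\beta$.
\end{lem}
\begin{proof}
A cell that meets a light rectangle $R$ is contained in $R^+$, so it is enough to consider a box $R^+$. The rectangle $R$ itself contributes at most $\beta$. Every other rectangle of $I$ is disjoint from $R$, and so it is entirely to the right of, to the left of, above or below $R$.

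Let $\xi$ be the smallest grid coordinate with $\xi\ge x_2(R)$. If $R'$ is to the right of $R$ and meets $R^+$, then $x_2(R)\le x_1(R')<\xi$. The interval $[x_2(R),\xi)$ contains no grid coordinate, so it is contained in one column. By Lemma~\ref{lem:grid}, all such $R'$ together weigh at most $\beta$. The other three directions are symmetric.
\end{proof}

\subsection{Splitting the Grid}

The corners and sides of the cells are the \emph{vertices} and \emph{edges} of the grid. A vertex or an edge is \emph{inner} if it is not contained in the boundary of the input square. For $X\subseteq\Q$, let $\partial X$ be the set of inner edges that have exactly one of their two cells in $X$.

Writing $\sd$ for symmetric difference, we have $\partial(X\sd Y)=\partial X\sd\partial Y$. Moreover, $\partial X=\emptyset$ holds exactly when $X=\emptyset$ or $X=\Q$. We also need the following standard fact.

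\begin{prop}\label{prop:parity}
If a set $Z$ of inner edges has even degree at every inner vertex, then $Z=\partial X=\partial(\Q\setminus X)$ for some $X\subseteq\Q$.
\end{prop}
\begin{proof}
Color the cells with two colors, first along the bottom row and then upward from each of its cells, changing color exactly when crossing an edge of $Z$. Let $X$ be a color class. Then $Z$ and $\partial X$ agree on all horizontal edges and on the vertical edges of the bottom row. Both sets have even degree at each inner vertex. So if they agree on the edge below such a vertex, they agree on the edge above it. Thus they agree everywhere.
\end{proof}

\begin{lem}\label{lem:split}
For every vertex $v$, let $\pi_v$ be a path of inner edges from $v$ to the boundary of the input square, where $\pi_v$ is empty if $v$ is on the boundary. Then there are an edge $uv$ and a set $X\subseteq\Q$ such that
\[
\partial X\subseteq\pi_u\cup\{uv\}\cup\pi_v,\qquad w(L[X])\le\tfrac45,\qquad w(L[\Q\setminus X])\le\tfrac45 .
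\]
\end{lem}
\begin{proof}
Suppose not. Then $w(L)>\frac45$, since otherwise $X=\emptyset$ would do.

For an inner edge $e=uv$, the set $\pi_u\sd\{e\}\sd\pi_v$ has even degree at every inner vertex. By Proposition~\ref{prop:parity}, it equals $\partial X$ for two complementary sets $X$. By assumption, the light rectangles lying in one of these two sets weigh more than $\frac45$. Let $X_e$ be the other set. If $e$ is not inner, put $X_e=\emptyset$. In both cases, the light rectangles that meet a cell of $X_e$ weigh less than $w(L)-\frac45$.

For a cell $Q$ with sides $e_1,\dots,e_4$, consider
\[
Y_Q=\{Q\}\sd X_{e_1}\sd X_{e_2}\sd X_{e_3}\sd X_{e_4}.
\]
When we expand $\partial Y_Q$, each inner side of $Q$ occurs twice, and so does the path of each inner corner of $Q$. Hence $\partial Y_Q=\emptyset$, and $Y_Q$ is either $\emptyset$ or $\Q$. By Lemma~\ref{lem:box} and $k\ge5$, the light rectangles that meet a cell of $Y_Q$ weigh less than
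\[
5\beta+4\bigl(w(L)-\tfrac45\bigr)\ \le\ 4w(L)-3\ \le\ w(L).
\]
So $Y_Q\ne\Q$, and therefore $Y_Q=\emptyset$.

Now take the symmetric difference of the sets $Y_Q$ over all cells $Q$. Every inner edge is a side of two cells, so all nonempty sets $X_e$ cancel, and the result is $\Q$. This is impossible, since every $Y_Q$ is empty.
\end{proof}

\subsection{Defining the Cut}

Consider the graph on the boxes in which two boxes are adjacent if they intersect. It is connected, because all cells are boxes. The \emph{level} of a box is its distance in this graph from the set of boxes that touch the boundary of the input square. Thus the levels of intersecting boxes differ by at most one. For $R\in L$, let $\ell(R)$ be the level of $R^+$.

\begin{lem}\label{lem:cut}
The set $I$ has a balanced $(14/k)$-cheap cut in the grid of Lemma~\ref{lem:grid}.
\end{lem}
\begin{proof}
\emph{The paths.} For each vertex $v$, take a cell containing $v$ and a shortest sequence of boxes leading from this cell to level $0$. The sequence contains at most one box of each level. Consecutive boxes share a vertex, and any two vertices of a box are connected by edges within that box. Hence the union of the sequence contains a path from $v$ to the boundary of the input square. Let $\pi_v$ be this path, stopped at its first vertex on the boundary.

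Lemma~\ref{lem:split} now gives an edge $uv$ and a set $X$. The edges of $\partial X$ are covered by the two sequences for $u$ and $v$, together with one cell $Q_0$ that has $uv$ as a side.

\emph{The levels.} Let $m\ge0$ be the smallest integer such that the light rectangles with $\ell(R)>m$ weigh at most $\frac12$. By minimality, those with $\ell(R)<m$ also weigh at most $\frac12$. The $k$ pairs $\{a,a+k\}$ with $m-k\le a\le m-1$ are disjoint. So we can fix such an $a$, possibly negative, for which the light rectangles with $\ell(R)\in\{a,a+k\}$ weigh at most $1/k$.

\emph{The parts.} Each heavy rectangle forms a part on its own. With $M=\{R\in L: a<\ell(R)<a+k\}$, the other four parts are
\[
\{R\in L:\ell(R)<a\},\qquad \{R\in L:\ell(R)>a+k\},\qquad M[X],\qquad M[\Q\setminus X].
\]

We check (a). A cell that meets a heavy rectangle meets no other rectangle of $I$. If a cell meets two light rectangles $R$ and $R'$, then $R^+$ and $R'^+$ intersect, so $|\ell(R)-\ell(R')|\le1$. Hence $R$ and $R'$ can be in different parts only if these parts are $M[X]$ and $M[\Q\setminus X]$. But then the cell would belong to both $X$ and $\Q\setminus X$.

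We check (b). The first two of the four parts weigh at most $\frac12$ each, since $a<m\le a+k$. The last two weigh at most $\frac45$ each, by Lemma~\ref{lem:split}.

We check (c). Let $R\in M$ be in no part. The cells that meet $R$ form a rectangular block containing cells of both $X$ and $\Q\setminus X$. Two of them, one from each set, share a side, and $R$ meets this side. So $R$ meets an edge of $\partial X$, and hence it meets $Q_0$ or a box from one of the two sequences. In the latter case the box intersects $R^+$, so its level is in $\{a,\dots,a+k\}$. This leaves at most $1+2(k+1)$ boxes, and every such $R$ meets one of them. By Lemma~\ref{lem:box}, and counting also the levels $a$ and $a+k$, the rectangles in no part weigh at most
\[
\frac1k+(2k+3)\cdot\frac5{k^2}\ \le\ \frac{14}{k}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
MWISR has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{\mathrm{poly}(\log n/\eps)}$.
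\end{thm}
\begin{proof}
Run $\Grid(\R,h)$ with $h=\lceil\log_{5/4}(4n/\eps)\rceil$ and $k=\lceil56h/\eps\rceil$. By Lemma~\ref{lem:cut}, we can apply Lemma~\ref{lem:suffice} with $\delta=14/k$ to an optimal solution. The output has weight at least
\[
\Bigl(1-\frac{14h}{k}-n\,(4/5)^h\Bigr)OPT\ \ge\ \Bigl(1-\frac\eps2\Bigr)OPT\ \ge\ \frac{OPT}{1+\eps}.
\]
Both $h$ and $k$ are $(\log n/\eps)^{O(1)}$, so Proposition~\ref{prop:time} gives the running time.
\end{proof}

Adamaszek and Wiese state their theorem for a specific dynamic program, GEO-DP, whose parameter bounds the number of edges of the polygons that it considers. This form of the theorem also follows, because GEO-DP can imitate \Grid. Appendix~\ref{app:dp} recalls the program and gives the proof.

\begin{cor}\label{cor:dp}
Let $h$ and $k$ be as above. With the parameter $K=16h^2k^4=(\log n/\eps)^{O(1)}$, GEO-DP is a QPTAS for MWISR.
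\end{cor}

\appendix

\section{Proof of Corollary~\ref{cor:dp}}\label{app:dp}

GEO-DP with parameter $K$ considers the axis-parallel polygons in the input square that have integer corners and at most $K$ edges. They may have holes and need not be simple. For each such polygon $C$ it stores an independent set $sol(C)$. This is the heaviest of the following candidates: a single input rectangle contained in $C$, or a union $sol(C_1)\cup\dots\cup sol(C_s)$, where $C_1,\dots,C_s$ is a partition of $C$ into at most $K$ smaller polygons of the same kind. The output is the entry for the input square. There are $n^{O(K)}$ polygons, so the running time is $n^{O(K^2)}$. It remains to show that the output weighs at least as much as $\Grid(\R,h)$.

Associate an open set $P$ with each call in the recursion of $\Grid(\R,h)$. For the first call, $P$ is the interior of the input square. When a call passes to a class $X_j$, we intersect its set with the interior of the union of $X_j$. Each call then receives exactly the input rectangles contained in its set $P$.

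The set $P$ is the interior of a union of cells in the overlay of at most $h$ grids of size at most $2k^2$. Such an overlay has at most $(2k^2h)^2=K/4$ cells. So each connected component of $P$ is the interior of a polygon with at most $K$ edges. Let $g(P)$ be the sum of $w(sol(C))$ over these polygons $C$. We show by induction on $t$ that a call with set $P$ and second argument $t$ returns weight at most $g(P)$.

If $t=0$, the call returns at most one rectangle, and this rectangle is contained in one component of $P$. If $t\ge1$, let $P_1,\dots,P_s$ be the sets associated with the classes of the best partition. The components of $P_1,\dots,P_s$ partition each component $C$ of $P$, up to boundaries. There are at most $K$ of them, since they consist of different cells of one overlay. Either $C$ is left whole, or GEO-DP tries this partition of $C$. In both cases, $w(sol(C))$ is at least the total weight of the entries for its pieces. Summing over $C$ gives $g(P)\ge\sum_jg(P_j)$, and by induction this is at least the weight returned by the call.

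For the first call, $g(P)$ is the weight of the output of GEO-DP. The corollary now follows from the proof of Theorem~\ref{thm:main}.\qed

\end{document}
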